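\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\La{\Lambda}
\def\ga{\gamma}
\def\si{\sigma}
\def\de{\delta}
\def\vr{\varrho}
\def\parti{\mathrm{P}}
\def\Li{\operatorname{Li}_2}
\def\re{\operatorname{Re}}

\begin{document}

\title{Sharp bounds on Kronecker and $q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constant factors, the differences of consecutive
coefficients of $\binom{m+\ell}{m}_q$ for all $\ell,m\ge 8$ and in every degree.
These differences are the Kronecker coefficients of two rectangles and a two-row shape.
We also give an asymptotic formula which is uniform in all three parameters.
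This sharpens the lower bound of Pak and Panova, and removes all restrictions from the
asymptotics of Melczer, Panova and Pemantle. Along the way, we prove that for $\ell,m\ge 5$
the coefficients are log-concave, apart from a bounded number of terms at either end.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Few infinite families of \emph{Kronecker coefficients} $g(\la,\mu,\nu)$ can be estimated
with any accuracy. A natural test case comes from the \emph{$q$-binomial coefficients}.
Throughout the paper, let $m\ge \ell\ge 1$, $n=\ell m$, and
$$
G(q)\,=\,\binom{m+\ell}{m}_q\,=\,\prod_{a=1}^{\ell}\frac{1-q^{m+a}}{1-q^a}
\,=\,\sum_{k=0}^{n}p_k\,q^k .
$$
By the Two Coefficients Lemma (see \cite[Lemma~1.4]{PP2}), for $1\le k\le n/2$ we have
$$
\de_k\,=\,\de_k(\ell,m)\,:=\,p_k-p_{k-1}\,=\,g\bigl(m^\ell,\,m^\ell,\,(n-k,k)\bigr).
$$
Sylvester's unimodality theorem \cite{Syl} says that $\de_k\ge 0$. Pak and Panova proved
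that $\de_k\ge 1$ for $\ell\ge 8$ and $2\le k\le n/2$, see \cite{PP1}. Then, in
\cite[Theorem~1.3]{PP2} (see also \cite{PP3}), they showed that in the same range
\begin{equation}\label{eq:PP}
\de_k\,>\,A\,\frac{2^{\sqrt s}}{s^{9/4}}\,,\qquad\text{where}\quad s=\min\{2k,\ell^2\}
\end{equation}
and $A>0$ is a universal constant. This is exponentially far from the upper bounds.
Melczer, Panova and Pemantle \cite[Theorem~2]{MPP} later found the asymptotics of~$\de_k$
under three assumptions: the ratio $\ell/m$ is bounded away from zero, so is the ratio $k/n$,
and $(n/2-k)/m\to\infty$. To our knowledge, this is the strongest result so far when both sides of the
rectangle grow (see~\S\ref{ss:fin-hist}).

\smallskip

Our main result is a pair of matching bounds in the entire range of~\eqref{eq:PP}. Define
$$
r\,=\,r(k)\,=\,\min\bigl\{\ell,\sqrt k\bigr\}\qquad\text{and}\qquad
M_k\,=\,\min_{0<q\le 1}\,q^{-k}\,G(q).
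$$

\begin{thm}\label{t:main}
There are universal constants $A_1,A_2>0$, such that for all $m\ge\ell\ge 8$ and
$2\le k\le n/2$, we have:
$$
A_1\,E_k\,\le\,\de_k(\ell,m)\,\le\,A_2\,E_k\,,\qquad\text{where}\quad
E_k\,=\,\frac{n+1-2k}{n}\cdot\frac{r^{3/2}}{k^2}\cdot M_k\,.
$$
The same holds for $\ell\in\{5,6,7\}$, provided $k$ exceeds a universal constant.
\end{thm}

In terms of the single parameter~$s$, we obtain the optimal form of~\eqref{eq:PP}.

\begin{cor}\label{c:four}
There is a universal constant $A_3>0$, such that for all $m\ge\ell\ge 8$ and
$2\le k\le n/2$, we have:
$$
\de_k(\ell,m)\,\ge\,A_3\,\frac{4^{\sqrt s}}{s^{5/2}}\,,\qquad\text{where}\quad
s=\min\{2k,\ell^2\}.
$$
For $\ell=m$ and $k=\lfloor m^2/2\rfloor$, the reverse inequality holds with another constant.
\end{cor}

Our second result is an asymptotic formula, valid as soon as $\ell$ and $k$ tend to infinity.
With $\Li(z)=\sum_{j\ge1}z^j/j^2$, let
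$$
I(t)\,=\,\frac1t\left(\frac{\pi^2}{6}-\Li\bigl(e^{-\ell t}\bigr)-\Li\bigl(e^{-mt}\bigr)
+\Li\bigl(e^{-(\ell+m)t}\bigr)\right).
$$

\begin{thm}\label{t:asy}
Let $m\ge \ell$ and $1\le k\le n/2$, and suppose $r$ exceeds a universal constant.
Let $\eta>0$ be the unique solution of $I'(\eta)=\frac12-k$. Then
$\de_k=\eta\,p_k\bigl(1+O(1/r)\bigr)$, and
$$
\de_k\,=\,\frac{\eta^{3/2}}{2\pi}\,
\sqrt{\frac{1-e^{-(\ell+m)\eta}}{(1-e^{-\ell\eta})(1-e^{-m\eta})\,I''(\eta)}}\;\,
e^{I(\eta)+k\eta}\,\Bigl(1+O\bigl(\tfrac1r\bigr)\Bigr).
$$
In the middle degree, for $n$ even, we have:
$$
\de_{n/2}\,=\,\frac{6\sqrt6}{\sqrt{\pi}\,\bigl(\ell m(\ell+m+1)\bigr)^{3/2}}\,
\binom{\ell+m}{\ell}\Bigl(1+O\bigl(\tfrac1\ell\bigr)\Bigr).
$$
All implied constants are universal.
\end{thm}

For example, for even~$m$ we have $\de_{m^2/2}(m,m)\sim \frac{3\sqrt3}{\pi}\,4^m/m^5$.
This case is not covered by~\cite{MPP}, and \eqref{eq:PP} gives a lower bound of order $2^m/m^{9/2}$.

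\smallskip

Our last two results strengthen unimodality in a different direction. The sequence $(p_k)$
is not log-concave. However, when $\ell/m$ has a positive limit, log-concavity and the real-rootedness
of Jensen polynomials hold within a bounded number of standard deviations of the middle degree,
see Ono \cite{Ono} and cf.~\cite[\S4]{CJZ}. That window contains $O(n^{3/4})$ terms.
We extend it to all but $O(1)$ terms, for all aspect ratios.

\begin{thm}[Log-concavity]\label{t:lc}
There is a universal constant $K$ with the following properties.
\begin{enumerate}
\item[(i)] If $m\ge\ell\ge5$, then $p_k^2>p_{k-1}\,p_{k+1}$ for all $K\le k\le n-K$.
\item[(ii)] If $m\ge \ell\ge K$ and $1\le k\le n/2$, then $p_k^2>p_{k-1}\,p_{k+1}$
if and only if $k\notin\{1,3,5,\dots,25\}$.
\item[(iii)] If $m\ge\ell\ge K$, then $\de_k^2>\de_{k-1}\,\de_{k+1}$ for all $K\le k\le n/2-1$.
\end{enumerate}
\end{thm}

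\begin{thm}\label{t:jensen}
For every $d\ge1$ there is a constant $N_d$, such that the Jensen polynomial
$\sum_{j=0}^d\binom dj\,p_{k+j}X^j$ has $d$ distinct real roots for all
$m\ge\ell\ge N_d$ and $N_d\le k\le n-d-N_d$.
\end{thm}

Both Theorem~\ref{t:main} and Theorem~\ref{t:lc}(i) fail for $\ell=4$
(see~\S\ref{ss:fin-four}). Unlike the constant in~\eqref{eq:PP}, our constants are not explicit.

The proofs use the saddle point method, with two additional ingredients. The first is the
\emph{Fixed Point Lemma}~\ref{l:fix}, which bounds $|G(q)|$ on the whole unit disc by counting
fixed points of a weighted random permutation. It is the source of uniformity in $\ell$ and~$m$.
The second is that we do not estimate $\de_k$ directly. We estimate the second differences of
$\log p_k$, which all have the same sign, and sum them from the middle degree. This avoids the
cancellation near $k=n/2$.

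\smallskip

Section~\ref{s:basic} fixes notation and locates the saddle point, and Section~\ref{s:fix} contains the
Fixed Point Lemma. We treat large~$\ell$ in Section~\ref{s:wide} and fixed~$\ell$ in
Section~\ref{s:narrow}. The theorems are proved in Sections~\ref{s:bounds} and~\ref{s:turan},
and Section~\ref{s:fin} collects remarks and open problems.

\bigskip

\section{Definitions and basic results}\label{s:basic}

\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ for a universal constant~$C$, and $X\asymp Y$ if
$X,Y\ge 0$ and $X\lesssim Y\lesssim X$. Subscripts show on what else the constant may depend.
The letters $c,c'$ denote positive universal constants.

Recall that $p_k$ is the number of partitions of $k$ which fit in an $\ell\times m$ rectangle.
Thus $p_k=p_{n-k}\ge1$ for $0\le k\le n$, and $p_k$ is nondecreasing in $\ell$ and~$m$.
For $k\le\ell$, it equals the number $\parti(k)$ of all partitions of~$k$. Let
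$$
\xi_k\,=\,\log\frac{p_k}{p_{k-1}}\qquad\text{and}\qquad
\ga_k\,=\,\xi_k-\xi_{k+1}\,=\,\log\frac{p_k^2}{p_{k-1}\,p_{k+1}}\,.
$$
By the symmetry, $\xi_{n+1-k}=-\xi_k$ and $\ga_{n-k}=\ga_k$. The following two results are
needed only for bounded~$k$.

\begin{thm}[\cite{PP1}]\label{t:strict}
For all $m\ge\ell\ge8$ and $2\le k\le n/2$, we have $\de_k\ge1$.
\end{thm}

\begin{thm}[\cite{Nic,DP}]\label{t:nic}
For all $k\ge26$, we have $\parti(k)^2>\parti(k-1)\,\parti(k+1)$.
\end{thm}

\subsection{The saddle point}
Let $\La(t)=\log G(e^{-t})$. Then $-\La'(t)$ and $\La''(t)>0$ are the mean and the variance of the
distribution $p_ke^{-tk}/G(e^{-t})$, and $\La(-t)=\La(t)+nt$. For real $0<y<n$, define
$t_y$ and $\si_y>0$ by
$$
-\La'(t_y)=y\qquad\text{and}\qquad\si_y^2=\La''(t_y).
$$
We have $t_{n-y}=-t_y$, \ $\si_{n-y}=\si_y$, \ $t_{n/2}=0$, and $dt_y/dy=-\si_y^{-2}$. For $y\le n/2$,
convexity of~$\La$ gives
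\begin{equation}\label{eq:M}
\log M_y\,=\,\La(t_y)+y\,t_y\,,\qquad\text{and so}\qquad \frac{d}{dy}\log M_y\,=\,t_y\,.
\end{equation}
Let $U(z)=z/(e^z-1)$ and $V(z)=z^2e^z/(e^z-1)^2$. The product formula for $G$ gives
\begin{equation}\label{eq:UV}
-\La'(t)=\frac1t\sum_{a=1}^{\ell}\Bigl[U(at)-U\bigl((m+a)t\bigr)\Bigr],\qquad
\La''(t)=\frac1{t^2}\sum_{a=1}^{\ell}\Bigl[V(at)-V\bigl((m+a)t\bigr)\Bigr].
\end{equation}
Both $U$ and $V$ are analytic for $|z|<2\pi$, and decrease strictly from $1$ to $0$ on $[0,\infty)$.
The function $V$ is even. On $[0,2]$ we have $-U'(z)\asymp1$ and $-V'(z)\asymp z$. In the sector
$|z|\le3\re z$, both $U$ and $V$ are $O(e^{-\re z/2})$. For $t\ge0$, put
$$
w\,=\,w(t)\,=\,\min\{m,1/t\}\qquad\text{and}\qquad\vr\,=\,\min\{\ell,w\}.
$$

\begin{lemma}\label{l:cum}
Let $0\le t\le2$. Then $-\La'(t)\asymp\vr w$ and $\La''(t)\asymp\vr w^2$. Moreover, $\La$ extends
analytically to the disc $|z-t|\le1/(2w)$, and
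$$
\La^{(j)}(z)\,=\,O(\vr w^j)\qquad\text{for}\quad|z-t|\le1/(4w),\quad j=2,3,4.
$$
\end{lemma}

\begin{proof}
Suppose $mt\le1$, so $w=m$ and $\vr=\ell$. The brackets in~\eqref{eq:UV} are $\asymp mt$ and
$\asymp m^2t^2$, respectively, which gives the first claim. On the larger disc we have
$|(m+\ell)z|\le3$. Hence $G(e^{-z})\ne0$ there, and $V(az)-V((m+a)z)=O(m^2|z|^2)$. Thus
$\La''(z)=O(\vr w^2)$.

Suppose $mt>1$, so $w=1/t$. All brackets in~\eqref{eq:UV} are positive. Those with $at\le2$
are $\gtrsim1$, and there are at least $\vr$ of them. This gives the lower bounds.
On the larger disc we have $\re z\ge t/2$ and $|z|\le3\re z$. Hence $G(e^{-z})\ne0$ there, and both sums
in~\eqref{eq:UV}, taken at~$z$, are $\lesssim\sum_{a\le\ell}e^{-at/4}\lesssim\vr$. This gives the upper bounds, and
again $\La''(z)=O(\vr w^2)$.

In both cases, the bounds for $j=3,4$ follow from Cauchy's estimates.
\end{proof}

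\begin{lemma}\label{l:scale}
Let $1/2\le y\le n/2$, $t=t_y$ and $r=r(y)$. Then $0\le t<2$, and
$$
\vr\asymp r,\qquad w\asymp\frac yr\,,\qquad\si_y^2\asymp\frac{y^2}{r}\,,\qquad
\frac{d}{dy}\log\si_y=O\Bigl(\frac1y\Bigr),\qquad
t_y\,\asymp\,\frac{n-2y}{n}\cdot\frac ry\,\le\,\frac1r\,.
$$
\end{lemma}

\begin{proof}
Since $-\La'(2)\le\sum_{a\ge1}a/(e^{2a}-1)<1/2$, we have $t<2$. By Lemma~\ref{l:cum},
$y\asymp\vr w$. If $w\le\ell$, then $\vr=w\asymp\sqrt y$, so $\sqrt y\lesssim\ell$. If $w>\ell$, then
$\vr=\ell\lesssim\sqrt y$. Either way $\vr\asymp r$, and the estimates for $w$ and $\si_y$ follow. Next,
$$
\frac{d}{dy}\log\si_y^2\,=\,-\frac{\La'''(t)}{\La''(t)^2}\,=\,O\Bigl(\frac1{\vr w}\Bigr)\,=\,O\Bigl(\frac1y\Bigr).
$$
Finally, $t_y=\int_y^{n/2}\si_z^{-2}\,dz\asymp\int_y^{n/2}r(z)\,z^{-2}\,dz$. Since
$r\le r(z)\le r\sqrt{z/y}$, the last integral lies between $\frac{n-2y}{n}\cdot\frac ry$ and twice this number.
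\end{proof}

\bigskip

\section{Bounds via fixed points}\label{s:fix}

\subsection{The Fixed Point Lemma}
Let $Z_j(q)=1+q^j+\dots+q^{jm}$ and $Z_\la=Z_{\la_1}Z_{\la_2}\cdots$. Expanding the complete
symmetric function in power sums (see \cite[\S7.7, \S7.8]{Sta}), we have:
\begin{equation}\label{eq:cycle}
G(q)\,=\,h_\ell(1,q,\dots,q^m)\,=\,\sum_{\la\vdash\ell}\frac{Z_\la(q)}{z_\la}\,,
\end{equation}
where $\ell!/z_\la$ is the number of permutations of cycle type~$\la$. For $q>0$, the terms
define a measure on permutations. We show that it is concentrated on permutations with many fixed points,
each of which contributes the oscillating factor $Z_1(q)$.

\begin{lemma}[Fixed Point Lemma]\label{l:fix}
Let $0<x\le1$ and $|q|=x$. Put $Z=Z_1(x)$, $R=\min\{\ell,Z\}$ and $F=\lfloor R/18\rfloor$. Then:
$$
\frac{|G(q)|}{G(x)}\,\le\,\left(\frac{|Z_1(q)|}{Z}\right)^{F}+\left(\frac{R}{4Z}\right)^{F}.
$$
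\end{lemma}

\begin{proof}
We may assume $F\ge1$, so $\ell\ge18$. Write $Z_j=Z_j(x)$, and observe that
$$
Z_j\,\ge\,Z_{j+1}\,\ge\,\tfrac{j}{j+1}\,Z_j\,.
$$
The second inequality is clear for $x=1$. For $x<1$, it holds because $1-x^{j(m+1)}$ increases with~$j$,
while $(1-x^j)/j$ decreases.

Let $D_a$ be the sum of $Z_\la(x)/z_\la$ over all $\la\vdash a$ with no part equal to~$1$. Then
$\sum_aD_az^a=\exp\sum_{j\ge2}Z_jz^j/j$, and therefore $aD_a=\sum_{j=2}^aZ_jD_{a-j}$. For $b\ge2$, we get
$$
(b+1)D_{b+1}\,\ge\,\sum_{j=2}^{b}Z_{j+1}D_{b-j}\,\ge\,\tfrac23\,b\,D_b\,,
\qquad\text{so}\quad D_b\le3D_{b+1}\,.
$$
For $a\ge5$, taking $b=a-3$ gives
\begin{equation}\label{eq:D}
aD_a\,=\,Z_2D_{a-2}+Z_3D_{a-3}+\sum_{j=2}^{a-2}Z_{j+2}D_{a-2-j}\,\le\,(4Z+a)\,D_{a-2}\,.
\end{equation}

Let $W_\nu=Z^\nu D_{\ell-\nu}/\nu!$ be the total weight in~\eqref{eq:cycle}, at the point~$x$, of partitions with
exactly $\nu$ parts equal to~$1$. Suppose $\nu+2\le R/6$. Then $\ell-\nu\ge\ell/2>5$, and
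\eqref{eq:D} implies
$$
W_\nu\,\le\,\frac{(\nu+1)(\nu+2)}{Z^2}\Bigl(1+\frac{8Z}{\ell}\Bigr)W_{\nu+2}
\,\le\,\frac{R^2}{36Z^2}\cdot\frac{9Z}{R}\,W_{\nu+2}\,=\,\frac{R}{4Z}\,W_{\nu+2}\,.
$$
For $\nu<F$ we can apply this $F$ times, since $\nu+2F<3F\le R/6$. Thus
$$
\sum_{\nu<F}W_\nu\,\le\,\Bigl(\frac R{4Z}\Bigr)^F\sum_{\nu<F}W_{\nu+2F}\,\le\,\Bigl(\frac R{4Z}\Bigr)^FG(x).
$$
On the other hand, $|Z_j(q)|\le Z_j$ for all~$j$, so $|G(q)|\le\sum_\nu(|Z_1(q)|/Z)^\nu\,W_\nu$.
Splitting this sum at $\nu=F$ gives the result.
\end{proof}

\subsection{Geometric sums}
Denote by $\|\theta\|$ the distance from $\theta$ to $2\pi\mathbb Z$.

\begin{lemma}\label{l:geom}
Let $0\le t\le2$, $x=e^{-t}$ and $q=xe^{i\theta}$, where $|\theta|\le\pi$. Then, for all $j\ge1$:
$$
Z_1(x)\asymp w,\qquad|Z_j(q)|\,\lesssim\,\frac{w}{1+w\|j\theta\|}\,,\qquad
\frac{|Z_1(q)|}{Z_1(x)}\,\le\,\bigl(1+c\,w^2\theta^2\bigr)^{-1/2}.
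$$
\end{lemma}

\begin{proof}
We have $Z_1(x)\le\min\{m+1,1+1/t\}\le3w$. Let $N=\lceil w\rceil+1$, so that $2\le N\le m+1$ and
$N\asymp w$. Since $x^a\ge e^{-3}$ for $0\le a<N$, the first claim follows. The second follows from
$|Z_j(q)|\le\min\{Z_1(x),\,2/|1-q^j|\}$ and $|1-q^j|\ge\|j\theta\|/\pi$.

Let $\rho=|Z_1(q)|/Z_1(x)$. Then
$1-\rho^2=Z_1(x)^{-2}\sum_{0\le a,b\le m}x^{a+b}\bigl(1-\cos(a-b)\theta\bigr)$. Keeping only the terms with $a,b<N$, we get
$$
1-\rho^2\,\gtrsim\,\frac1{N^2}\sum_{0\le a,b<N}\bigl(1-\cos(a-b)\theta\bigr)
\,=\,1-\left(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\right)^2 .
$$
For $|\theta|\le\pi/N$, the middle expression is $\gtrsim N^2\theta^2$. For $|\theta|\ge\pi/N$, the last one
is at least $1/2$, because $N\sin\frac{\pi}{2N}\ge\sqrt2$. Hence $\rho^{-2}\ge1+c'\min\{1,w^2\theta^2\}$.
By the first two claims, also $\rho^{-2}\gtrsim w^2\theta^2$. We use the former bound when $w|\theta|$ is below a
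large constant and the latter otherwise, and obtain the third claim.
\end{proof}

\bigskip

\section{Wide rectangles}\label{s:wide}

In this and the next section, $1\le k\le n/2$, $t=t_k$, $\si=\si_k$ and $w=w(t)$. Define
$$
\psi(\theta)\,=\,e^{-ik\theta}\,\frac{G(e^{-t+i\theta})}{G(e^{-t})}\qquad\text{and}\qquad
f(y)\,=\,\frac1{2\pi}\int_{-\pi}^{\pi}\psi(\theta)\,e^{-iy\theta}\,d\theta .
$$
The function $f$ is real and smooth on $\mathbb R$. By Fourier inversion and~\eqref{eq:M},
\begin{equation}\label{eq:inv}
p_{k+j}\,=\,M_k\,e^{tj}f(j)\qquad\text{for all integers}\ j.
\end{equation}

\subsection{Gaussian approximation}
Let $\beta=\La'''(t)/(6\si^3)$. By Lemmas~\ref{l:cum} and~\ref{l:scale}, we have
$\si^2\asymp rw^2$ and $\beta=O(r^{-1/2})$. Note also that $\si\asymp k/\sqrt r\ge r^{3/2}$.

\begin{lemma}\label{l:gauss}
Let $j\ge0$ be an integer, and suppose $r$ is large enough in terms of~$j$. Then:
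$$
\int_{-\pi\si}^{\pi\si}(1+|u|)^j\,\Bigl|\psi(u/\si)-e^{-u^2/2}\bigl(1+i\beta u^3\bigr)\Bigr|\,du
\,\lesssim_j\,\frac1r\,.
$$
\end{lemma}

\begin{proof}
First, let $|u|\le r^{1/6}$. Then $|u|/\si\le1/(4w)$, and Taylor's formula with Lemma~\ref{l:cum} gives
$\log\psi(u/\si)=-u^2/2+i\beta u^3+O(u^4/r)$. The last two terms are bounded, so
$$
\psi(u/\si)\,=\,e^{-u^2/2}\Bigl(1+i\beta u^3+O\bigl((u^4+u^6)/r\bigr)\Bigr).
$$
Hence this range contributes $O_j(1/r)$.

Now let $r^{1/6}<|u|\le\pi\si$. The Gaussian term clearly contributes $O_j(1/r)$.
Apply Lemma~\ref{l:fix} with $x=e^{-t}$. By Lemmas~\ref{l:scale} and~\ref{l:geom}, we have
$Z\asymp w$ and $F\asymp R\asymp r$, and
$$
|\psi(u/\si)|\,\le\,\bigl(1+cu^2/r\bigr)^{-F/2}+\bigl(R/4Z\bigr)^F .
$$
We may assume $F\ge4(j+1)$. By Bernoulli's inequality, the first term is at most
$$
\bigl(1+cr^{-2/3}\bigr)^{-F/4}\bigl(1+cu^2/r\bigr)^{-F/4}
\,\le\,e^{-c'r^{1/3}}\Bigl(1+\frac{cF\,u^2}{4(j+1)\,r}\Bigr)^{-j-1},
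$$
so it contributes $O_j(e^{-c'r^{1/3}})$. Since $R\le Z$ and $\si\lesssim w^{3/2}\lesssim Z^2$, the second term
contributes
$$
\lesssim_j\,\si^{j+1}\,4^{-F}(R/Z)^{2j+2}\,\lesssim_j\,4^{-F}R^{2j+2}\,\lesssim_j\,1/r.\qedhere
$$
\end{proof}

\subsection{Local estimates}

\begin{prop}\label{p:wide}
There is a universal constant $r_0$, such that for all $1\le k\le n/2$ with $r\ge r_0$, we have:
$$
p_k=\frac{M_k}{\sqrt{2\pi}\,\si_k}\Bigl(1+O\bigl(\tfrac1r\bigr)\Bigr),\qquad
\ga_k=\frac1{\si_k^2}\Bigl(1+O\bigl(\tfrac1r\bigr)\Bigr),\qquad
\ga_{k-1}-2\ga_k+\ga_{k+1}=O\Bigl(\frac1{r\,\si_k^4}\Bigr).
$$
\end{prop}

\begin{proof}
For $|y|\le2$ and $0\le j\le4$, let
$$
a_j(y)\,=\,\sqrt{2\pi}\,\si^{j+1}f^{(j)}(y)\,=\,
\frac1{\sqrt{2\pi}}\int_{-\pi\si}^{\pi\si}(-iu)^j\,\psi(u/\si)\,e^{-iyu/\si}\,du .
$$
Here $e^{-iyu/\si}=1+O(|u|/r)$. By Lemma~\ref{l:gauss},
$$
a_j(y)\,=\,\frac1{\sqrt{2\pi}}\int_{\mathbb R}(-iu)^je^{-u^2/2}\bigl(1+i\beta u^3\bigr)\,du\,+\,O(1/r).
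$$
Thus $a_0,a_2,a_4$ are equal to $1,-1,3$ up to $O(1/r)$, while $a_1,a_3=O(r^{-1/2})$.
The first formula now follows from~\eqref{eq:inv}. Also, $f>0$ on $[-2,2]$. With $b_j=a_j/a_0$, on this interval we have
$$
\begin{aligned}
\si^2(\log f)''\,&=\,b_2-b_1^2\,=\,-1+O(1/r),\\
\si^4(\log f)^{(4)}\,&=\,b_4-3b_2^2-4b_1b_3+12b_1^2b_2-6b_1^4\,=\,O(1/r).
\end{aligned}
$$
By~\eqref{eq:inv}, the numbers $-\ga_k$ and $-(\ga_{k-1}-2\ga_k+\ga_{k+1})$ are the second and the fourth central
differences of $\log f$ at~$0$. By the mean value theorem for differences, they are values of
$(\log f)''$ and $(\log f)^{(4)}$ on $[-2,2]$.
\end{proof}

We fix $r_0$ so large that the two relative errors in the proposition are at most $1/2$.

\bigskip

\section{Narrow rectangles}\label{s:narrow}

For fixed $\ell$, the limit is not Gaussian, and we need a strict form of its log-concavity.
Let $B_\ell$ be the density of the sum of $\ell$ independent uniform variables on $[0,1]$.
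It is positive on $(0,\ell)$, symmetric about $\ell/2$, and of class $C^{\ell-2}$.

\begin{lemma}\label{l:spline}
For $\ell\ge4$, we have $(\log B_\ell)''<0$ on $(0,\ell)$.
\end{lemma}

\begin{proof}
The function $B_2$ increases strictly on $[0,1]$, and $B_\ell'(y)=B_{\ell-1}(y)-B_{\ell-1}(y-1)$.
For $0<y<\ell/2$ and $\ell\ge3$, the point $y$ lies in $(0,\ell-1)$ and is strictly closer to $(\ell-1)/2$ than $y-1$ is.
By induction, $B_\ell'>0$ on $(0,\ell/2)$ for all $\ell\ge3$. Hence, for $\ell\ge4$,
$$
B_\ell''(\ell/2)\,=\,-2B'_{\ell-1}(\ell/2-1)\,<\,0,
$$
which settles the case $y=\ell/2$.

Brunn's theorem states that the volume of parallel hyperplane sections of a convex body in $\mathbb R^\ell$,
raised to the power $1/(\ell-1)$, is concave on its support (see e.g.~\cite{Gar}). Applied to the cube, it shows that
$B_\ell^{1/(\ell-1)}$ is concave on $(0,\ell)$. Equivalently,
$(\log B_\ell)''\le-(B_\ell'/B_\ell)^2/(\ell-1)$, and this is negative for $y\ne\ell/2$.
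\end{proof}

\begin{prop}\label{p:narrow}
For every $\ell\ge5$ there is a constant $k_0(\ell)$, such that for all $m\ge\ell$ and $k_0(\ell)\le k\le n/2$,
we have $p_k\asymp_\ell M_k/k$ and $\ga_k\asymp_\ell1/k^2$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:scale}, we have $w\asymp_\ell k$. Take any sequence of pairs $(m,k)$ with $k\le n/2$ and $k\to\infty$.
It suffices to find a subsequence along which $wf(0)$ and $w^2\ga_k$ have finite positive limits.
We may assume that
$$
tw\to\alpha\in[0,1],\qquad m/w\to L\in[1,\infty],\qquad k/w\to\kappa\in(0,\infty).
$$
Here $\kappa\le\ell L/2$, and $\alpha=1$ if $L=\infty$. Let $x=e^{-t}$ and $q=xe^{i\theta}$.

We first show that only $\la=(1^\ell)$ matters in~\eqref{eq:cycle}. Let $j\in\{0,1,2\}$, and suppose $\la\vdash\ell$ has
$a$ parts equal to~$1$ and $b\ge1$ larger parts, so $a+2b\le\ell$. By Lemma~\ref{l:geom}, every factor of $Z_\la(q)$ is $O(w)$,
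we have $\theta Z_1(q)=O(1)$, and $\int_{-\pi}^\pi|Z_{\la_1}(q)|\,d\theta\lesssim\log w$. Therefore,
\begin{equation}\label{eq:minor}
\int_{-\pi}^{\pi}|\theta|^j\,|Z_\la(q)|\,d\theta\,\lesssim_\ell\,w^{a-\min\{a,j\}+b-1}\log w
\,\le\,w^{\ell-j-2}\log w .
\end{equation}
The last inequality follows from $a+b\le\ell-1$ if $a\ge j$. If $a<j$, it follows from
$b\le\lfloor\ell/2\rfloor\le\ell-3$, which is where we use $\ell\ge5$.
Similarly, $G(x)\sim Z_1(x)^\ell/\ell!\asymp_\ell w^\ell$.

For each real $u$, summing the geometric series gives
$$
\frac1w\,Z_1\bigl(xe^{iu/w}\bigr)\,\to\,\int_0^Le^{(-\alpha+iu)y}\,dy .
$$
Thus $\bigl(Z_1(xe^{iu/w})/Z_1(x)\bigr)^\ell$ tends to the characteristic function $\widehat\varphi(u)$ of a
density~$\varphi$. This density is proportional to $e^{-\alpha y}B_\ell(y/L)$ if $L<\infty$, and to $y^{\ell-1}e^{-y}$ on $y>0$ if
$L=\infty$. By Lemma~\ref{l:geom}, the convergence is dominated by $O_\ell\bigl((1+|u|)^{-\ell}\bigr)$ on
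$|u|\le\pi w$. Together with~\eqref{eq:minor}, this gives
$$
w^{j+1}f^{(j)}(y)\,\to\,\frac1{2\pi}\int_{\mathbb R}(-iu)^j\,\widehat\varphi(u)\,e^{-i\kappa u}\,du
\,=\,\varphi^{(j)}(\kappa)\qquad\text{for}\ \ j=0,1,2,
$$
uniformly for $|y|\le1$. Since $0<\kappa<\ell L$, we get $wf(0)\to\varphi(\kappa)>0$. As in the proof of
Proposition~\ref{p:wide}, the number $-\ga_k$ is a value of $(\log f)''$ on $[-1,1]$. Hence
$w^2\ga_k\to-(\log\varphi)''(\kappa)$. This limit is positive, by Lemma~\ref{l:spline} if $L<\infty$, and
because it equals $(\ell-1)/\kappa^2$ if $L=\infty$.
\end{proof}

\bigskip

\section{Bounds via log-concavity}\label{s:bounds}

\subsection{Summing from the middle}
Let $K_0$ be the maximum of $r_0^2$ and of $k_0(\ell)$ over $5\le\ell<r_0$. If $k\ge K_0$, then either $r\ge r_0$, or
$\ell<r_0$ and $\si_k\asymp k$. Thus Propositions~\ref{p:wide} and~\ref{p:narrow} give, with universal constants:
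\begin{equation}\label{eq:all}
p_k\,\asymp\,M_k/\si_k\quad\text{and}\quad\ga_k\,\asymp\,\si_k^{-2}\qquad
\text{for all}\quad m\ge\ell\ge5,\quad K_0\le k\le n/2 .
\end{equation}

\begin{lemma}\label{l:slope}
Let $1\le k\le n/2$. If $\ell\ge5$ and $k\ge K_0$, then $\xi_k\asymp t_{k-1/2}$. If $r\ge r_0$, then
$\xi_k=t_{k-1/2}\bigl(1+O(1/r)\bigr)$.
\end{lemma}

\begin{proof}
Since $\xi_{n+1-k}=-\xi_k$ and $t_{n-y}=-t_y$, we have
\begin{equation}\label{eq:sum}
2\,\xi_k\,=\,\sum_{j=k}^{n-k}\ga_j\qquad\text{and}\qquad
2\,t_{k-1/2}\,=\,\int_{k-1/2}^{n-k+1/2}\si_y^{-2}\,dy .
\end{equation}
By Lemma~\ref{l:scale} and the symmetry, $\frac d{dy}\log\si_y=O(1/k)$ on the interval of integration. Hence
$\si_j^{-2}=e^{O(1/k)}\int_{j-1/2}^{j+1/2}\si_y^{-2}\,dy$ for $k\le j\le n-k$. Now compare the two expressions
in~\eqref{eq:sum} term by term. For the first claim use~\eqref{eq:all}. For the second use Proposition~\ref{p:wide},
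noting that $r(j)\ge r(k)$ for $k\le j\le n/2$. The terms with $j>n/2$ are covered by the symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\ell\ge5$ and $k\ge K_0$. By Lemmas~\ref{l:slope} and~\ref{l:scale}, we have $0<\xi_k\lesssim1$. Therefore,
$$
\de_k\,=\,p_k\bigl(1-e^{-\xi_k}\bigr)\,\asymp\,p_k\,\xi_k\,\asymp\,
\frac{M_k\sqrt r}{k}\cdot\frac{n+1-2k}{n}\cdot\frac rk\,=\,E_k\,.
$$
Now let $\ell\ge8$ and $2\le k<K_0$. By Theorem~\ref{t:strict}, we have $1\le\de_k\le\parti(k)\lesssim1$. Also,
$1\le M_k\le e^k\prod_{a\ge1}(1-e^{-a})^{-1}$, and for every $1\le k\le n/2$,
\begin{equation}\label{eq:gap}
\frac1{2k}\,\le\,\frac{n+1-2k}{n}\,\le\,1 .
\end{equation}
Thus $E_k\asymp1\asymp\de_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:four}]
Let $a\le\ell$ and $b\le m$ be positive integers with $ab\le2k$. For $0<q\le1$, we have
$$
q^{-k}G(q)\,\ge\,q^{-ab/2}\binom{a+b}{a}_q\,\ge\,\binom{a+b}{a},
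$$
where the last step uses the symmetry of the coefficients and $q^y+q^{-y}\ge2$. By Theorem~\ref{t:main}
and~\eqref{eq:gap}, and since $r\asymp\sqrt s$, we obtain
$$
\de_k\,\gtrsim\,\frac{s^{3/4}}{k^3}\binom{a+b}{a}.
$$
If $2k\le\ell^2$, then $s=2k$, and we take $a=b=\lfloor\sqrt s\rfloor$. The binomial coefficient is
$\asymp4^{\sqrt s}s^{-1/4}$, and the bound follows. If $2k>\ell^2$, then $s=\ell^2$, and we take $a=\ell$,
$b=\lfloor2k/\ell\rfloor$. Here $\ell\le b\le m$ and $k\le\ell b$. Moreover,
$$
\binom{\ell+b}{\ell}\,=\,\binom{2\ell}{\ell}\prod_{j=1}^\ell\frac{b+j}{\ell+j}\,\ge\,
\binom{2\ell}{\ell}\Bigl(\frac{\ell+b}{2\ell}\Bigr)^{\ell}\,\ge\,\binom{2\ell}{\ell}\Bigl(\frac b{2\ell}\Bigr)^3 .
$$
Hence $\de_k\gtrsim\ell^{-9/2}\binom{2\ell}{\ell}\asymp4^\ell/\ell^5$, as desired.

Finally, let $\ell=m$ and $k=\lfloor m^2/2\rfloor$. Then $M_k\le\binom{2m}{m}$ and $n+1-2k\le2$. The upper bound in
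Theorem~\ref{t:main} gives $\de_k\lesssim4^m/m^5\asymp4^{\sqrt s}/s^{5/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:asy}}
Here we write $t=t_{k-1/2}$ and $w=w(t)$, and assume that $r$ is large. Then $t=O(1/r)$, so in particular $t\le1$.
By Lemma~\ref{l:slope} and Proposition~\ref{p:wide},
\begin{equation}\label{eq:exact}
\de_k\,=\,p_k\bigl(1-e^{-\xi_k}\bigr)\,=\,t\,p_k\bigl(1+O(1/r)\bigr)
\,=\,\frac{t\,M_k}{\sqrt{2\pi}\,\si_k}\bigl(1+O(1/r)\bigr).
\end{equation}
For $k=n/2$, we have $r\asymp\ell$ and $M_k=\binom{\ell+m}{\ell}$. Also, $\si_k^2=\La''(0)=\ell m(\ell+m+1)/12$ and
$t=\frac12\si_k^{-2}\bigl(1+O(1/k)\bigr)$. This gives the formula for $\de_{n/2}$.

It remains to replace $\La$ with $I$. For $z>0$, we have
$$
I(z)=\int_0^\ell\log\frac{1-e^{-(m+y)z}}{1-e^{-yz}}\,dy,\qquad
I''(z)=\frac1{z^2}\int_0^\ell\Bigl[V(yz)-V\bigl((m+y)z\bigr)\Bigr]dy\,>\,0 .
$$
Both $I'$ and $\La'$ tend to $-n/2$ as $z\to0$, and to $0$ as $z\to\infty$. In particular, $\eta$ exists and is unique.
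The last integral differs from the second sum in~\eqref{eq:UV} by at most the total variation of the integrand. This variation is at
most $2\bigl(1-V(2mz)\bigr)\lesssim\min\{1,m^2z^2\}$. Therefore,
$$
\La''(z)-I''(z)\,=\,O\bigl(w(z)^2\bigr)\qquad\text{and}\qquad\La'(z)-I'(z)\,=\,O\bigl(z\,w(z)^2\bigr).
$$
The second bound follows from the first by integrating from $0$ if $mz\le1$, and from $\infty$ otherwise.

By Lemmas~\ref{l:cum} and~\ref{l:scale}, on the interval $[t/2,2t]$ we have
$I''=\La''\bigl(1+O(1/r)\bigr)\asymp rw^2$. Since $I'(t)=\frac12-k+O(tw^2)$, the root $\eta$ lies in this interval, and
$$
|\eta-t|\,\lesssim\,t/r\,\le\,1/(rw).
$$
Using Lemmas~\ref{l:cum} and~\ref{l:scale} again, we get $I''(\eta)=\si_k^2\bigl(1+O(1/r)\bigr)$. Since $t$ is a critical
point of $\La(z)+(k-\frac12)z$, we also get
$$
\La(\eta)+k\eta\,=\,\log M_{k-1/2}+O\bigl(rw^2(\eta-t)^2\bigr)+\eta/2\,=\,\log M_k+O(1/r),
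$$
where the last step uses~\eqref{eq:M}. Now \eqref{eq:exact} becomes
\begin{equation}\label{eq:eta}
\de_k\,=\,\eta\,p_k\bigl(1+O(1/r)\bigr)\,=\,
\frac{\eta\,e^{\La(\eta)+k\eta}}{\sqrt{2\pi I''(\eta)}}\bigl(1+O(1/r)\bigr).
\end{equation}

Finally, the function $H(z)=\log\bigl((1-e^{-z})/z\bigr)$ satisfies $H(0)=0$, and $H''(z)=(1-V(z))/z^2$ is integrable on
$(0,\infty)$. By the trapezoidal rule,
$\sum_{a=1}^NH(a\eta)=\int_0^NH(y\eta)\,dy+\frac12H(N\eta)+O(\eta)$. Adding Stirling's formula for $\sum_{a=1}^N\log(a\eta)$, we obtain
$$
\sum_{a=1}^N\log\bigl(1-e^{-a\eta}\bigr)\,=\,\int_0^N\log\bigl(1-e^{-y\eta}\bigr)\,dy
+\frac12\log\frac{2\pi(1-e^{-N\eta})}{\eta}+O\Bigl(\eta+\frac1N\Bigr).
$$
Taking $N=\ell+m$, $N=\ell$ and $N=m$ gives
$$
\La(\eta)\,=\,I(\eta)+\frac12\log\frac{\eta\,(1-e^{-(\ell+m)\eta})}{2\pi(1-e^{-\ell\eta})(1-e^{-m\eta})}+O(1/r).
$$
Substituting this into~\eqref{eq:eta} completes the proof. \qed

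\bigskip

\section{Tur\'an inequalities}\label{s:turan}

\subsection{Proof of Theorem~\ref{t:lc}}
Let $K>\max\{K_0+1,26\}$ be a large integer. Part~(i) follows from~\eqref{eq:all} and the symmetry.
For part~(ii), it remains to consider $k<K\le\ell$. In this case $p_j=\parti(j)$ for $j\le k+1$, and
Theorem~\ref{t:nic} covers $k\ge26$. The cases $k\le25$ are read off from the values $\parti(0),\dots,\parti(26)$:
$$
\begin{gathered}
1,\,1,\,2,\,3,\,5,\,7,\,11,\,15,\,22,\,30,\,42,\,56,\,77,\,101,\,135,\,176,\\
231,\,297,\,385,\,490,\,627,\,792,\,1002,\,1255,\,1575,\,1958,\,2436.
\end{gathered}
$$

For part~(iii), note that $r\ge\sqrt K$, and that $\xi_{k-1},\xi_k,\xi_{k+1}>0$ by Lemma~\ref{l:slope}. We have
$$
\log\de_k\,=\,\tfrac12\bigl(\log p_k+\log p_{k-1}\bigr)+\omega(\xi_k),\qquad\text{where}\quad
\omega(z)=\log\bigl(2\sinh(z/2)\bigr).
$$
Let $v_j=\xi_{j-1}-2\xi_j+\xi_{j+1}=\ga_{j-1}-\ga_j$. Since $\omega$ is concave on $(0,\infty)$,
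\begin{equation}\label{eq:dlc}
\log\frac{\de_k^2}{\de_{k-1}\,\de_{k+1}}\,\ge\,\frac{\ga_{k-1}+\ga_k}{2}\,-\,\omega'(\xi_k)\,v_k\,.
\end{equation}
The first term on the right is $\gtrsim\si_k^{-2}$, by~\eqref{eq:all}. To bound $v_k$, we sum from the middle once more.
We have $v_{n+1-k}=-v_k$, and Lemma~\ref{l:scale} gives $\si_j\gtrsim\si_k$ for $k\le j\le n-k$.
By Proposition~\ref{p:wide} and~\eqref{eq:sum},
$$
2\,|v_k|\,=\,\Bigl|\sum_{j=k}^{n-k}(\ga_{j-1}-2\ga_j+\ga_{j+1})\Bigr|\,\lesssim\,
\frac1{r\,\si_k^2}\sum_{j=k}^{n-k}\ga_j\,=\,\frac{2\,\xi_k}{r\,\si_k^2}\,.
$$
Since $\xi_k\lesssim1$, we have $\omega'(\xi_k)=\frac12\coth(\xi_k/2)\lesssim1/\xi_k$. Thus the last term in~\eqref{eq:dlc} is
$O(\si_k^{-2}/r)$, and the right-hand side is positive once $K$ is large enough. \qed

\subsection{Proof of Theorem~\ref{t:jensen}}
We compare with the Hermite polynomials, an idea due to Griffin, Ono, Rolen and Zagier~\cite{GORZ}.
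Denote the Jensen polynomial by $J(X)$. Replacing $k$ with $n-d-k$ reverses its coefficients, so we may assume
$k\le n/2$. Then $r\ge\sqrt{N_d}$. In the notation of Section~\ref{s:wide}, equation~\eqref{eq:inv} gives
$$
J(X)\,=\,\frac{M_k}{2\pi}\int_{-\pi}^{\pi}\psi(\theta)\bigl(1+Xe^{t-i\theta}\bigr)^d\,d\theta .
$$
Therefore,
$$
\frac{\sqrt{2\pi}\,\si^{d+1}}{M_k}\,J\Bigl(e^{-t}\bigl(\tfrac Y\si-1\bigr)\Bigr)\,=\,
\frac1{\sqrt{2\pi}}\int_{-\pi\si}^{\pi\si}\psi(u/\si)\Bigl(\si\bigl(1-e^{-iu/\si}\bigr)+e^{-iu/\si}\,Y\Bigr)^d\,du .
$$
The last factor is a polynomial in $Y$ with coefficients $O_d\bigl((1+|u|)^d\bigr)$, and it tends to $(Y+iu)^d$ as $\si\to\infty$.
By Lemma~\ref{l:gauss}, as $r\to\infty$ the real polynomial on the left converges coefficientwise, uniformly in all other parameters, to
$$
\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-u^2/2}\,(Y+iu)^d\,du .
$$
This is the monic Hermite polynomial of degree~$d$, which has $d$ simple real roots. So does every real polynomial of
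degree $d$ close enough to it. \qed

\bigskip

{\small

\section{Final remarks}\label{s:fin}

\subsection{}\label{ss:fin-hist}
The asymptotics of the coefficients $p_k$ themselves were known in several regimes: by Szekeres \cite{Sze} for $m\ge k$,
by Tak\'acs \cite{Tak} near the middle degree, by Jiang and Wang \cite{JW} for $\ell,m\ge4\sqrt k$, and by
Melczer, Panova and Pemantle \cite{MPP} for $\ell\asymp m$ and $k\asymp m^2$. For fixed~$\ell$, see Stanley and Zanello~\cite{SZ}.
Exponential tilting and the dilogarithm formulas go back to this line of work, and the form $\de_k\sim\eta\,p_k$ of the answer
is due to~\cite{MPP}. The proof there uses a two-dimensional local limit theorem for geometric variables with parameters bounded away
from $0$ and~$1$. The Fixed Point Lemma allows us to work in one dimension, with no such condition.

For a recent lower bound on $\de_k$ of a different kind, obtained by constructing semi-invariants, see \cite[Lemma~1]{Pre}.

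\subsection{}\label{ss:fin-four}
The condition $\ell\ge5$ cannot be relaxed to $\ell\ge4$. For $k\le m$, the number $p_k(4,m)$ counts partitions of $k$ into parts
at most~$4$. By partial fractions it equals $Q(k)+(-1)^kk/32+O(1)$, where $Q$ is a cubic polynomial with leading coefficient $1/144$.
Hence, for $k<m$,
$$
\ga_k\,=\,\frac{3+18\,(-1)^k}{k^2}+O\bigl(k^{-3}\bigr),
$$
which is negative for all large odd~$k$. Next, by the Cayley--Sylvester formula, $\de_k(4,m)$ is the dimension of the space of covariants of
degree $m$ and order $4m-2k$ of the binary quartic. The algebra of these covariants has generators of orders $0,0,4,4,6$.
Thus $\de_{2m-1}(4,m)=0$, and the lower bound in Theorem~\ref{t:main} fails.

\subsection{}
The proof of Lemma~\ref{l:gauss} does not use that $k$ is an integer. Take $k=n/2$, so that $t=\beta=0$ and
$\si^2=\ell m(\ell+m+1)/12$. For large~$\ell$, Fourier inversion gives
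$$
p_j\,=\,\frac1{\sqrt{2\pi}\,\si}\binom{\ell+m}{\ell}\Bigl(e^{-(j-n/2)^2/(2\si^2)}+O\bigl(\tfrac1\ell\bigr)\Bigr),
$$
uniformly in $j$ and $m\ge\ell$. This is the $q$-binomial case of the local limit theorem of Canfield, Janson and Zeilberger
\cite[Theorem~4.5]{CJZ}, without their assumption $m\le Ce^{c\ell}$.

\subsection{}
We have not computed $A_1$, $A_2$, $A_3$ or $K$, so for a given small rectangle the explicit bound~\eqref{eq:PP} remains useful.
The Fixed Point Lemma is explicit, and the only compactness argument is in Proposition~\ref{p:narrow}. It would be interesting to find the
smallest value of $\ell$ from which Theorem~\ref{t:lc}(ii) holds.

\subsection{}
Lauda and Panova \cite{LP} recently gave a combinatorial interpretation of $g(\la,\mu,(n-k,k))$ for all $\la,\mu\vdash n$, by expanding
the generating function as a positive sum of products of $q$-binomial coefficients. Can this expansion be combined with
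Theorem~\ref{t:main} to give sharp bounds for non-rectangular shapes? It is also natural to ask for an injective proof of
Theorem~\ref{t:lc}(iii).

}

\bigskip

\end{document}
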